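\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On $n$-folds of canonical dimension at least $n-1$]{On the optimal bounds for minimal $n$-folds of canonical dimension at least $n-1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Esser and Wang determined the smallest canonical volume and the largest canonical stability index of minimal $n$-folds of general type with canonical dimension $n$ or $n-1$. The answers are $2/q$ and $n+q+1$, where $q=1$ or $q=\roundup{2n/3}$ respectively. We give a short proof of their theorem. The bounds follow from one Koszul complex and one congruence, and a single double cover construction shows that all of them are attained.
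\end{abstract}
\maketitle

\section{Introduction}

Two basic questions about a variety of general type are how small its volume can be and how soon its pluricanonical maps become birational. This note concerns the case where the canonical map has general fibers of dimension at most one. The ground field $\Bbbk$ is algebraically closed of characteristic zero.

Let $X$ be a {\it minimal} projective $n$-fold of general type: its singularities are $\bQ$-factorial and terminal, and $K_X$ is nef and big. Write $\varphi_{m,X}$ for the rational map given by $|mK_X|$. The {\it volume} of $X$ is
$$\Vol(X)=\lim_{m\to\infty}\frac{n!\,h^0(X,mK_X)}{m^n}=K_X^n.$$
The {\it canonical stability index} $r_s(X)$ is the least positive integer $p$ such that $\varphi_{m,X}$ is birational onto its image for every $m\geq p$. The {\it canonical dimension} is the dimension of the image of $\varphi_{1,X}$. As $X$ runs over the minimal $n$-folds of general type with canonical dimension $d$, let $v_{n,d}$ be the infimum of $\Vol(X)$ and $r_{n,d}$ the supremum of $r_s(X)$.

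For $d\geq n-1$, the first results on these numbers were the following:
\begin{itemize}
\item[$\circ$] Bombieri \cite{Bom} treated surfaces, and M. Chen \cite{IJM,MA} treated threefolds.
\item[$\circ$] Kobayashi \cite{Kob} showed that $v_{n,n}=2$.
\item[$\circ$] Chen--Jiang--Li \cite{CJL} gave lower bounds for $v_{n,n-1}$, sharp for $n\leq 5$, together with examples in higher dimensions.
\end{itemize}
The complete answer is due to Chen, Esser and Wang, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{CEW}}]\label{main}
For every $n\geq 2$ one has:
\begin{itemize}
\item[(1)] $v_{n,n}=2$ and $r_{n,n}=n+2$;
\item[(2)] $v_{n,n-1}=\frac{6}{2n+(n\bmod 3)}$ and $r_{n,n-1}=\frac13\big(5n+3+(n\bmod 3)\big)$.
\end{itemize}
Here $(n\bmod 3)\in\{0,1,2\}$.
\end{thm}

Since $3\roundup{2n/3}=2n+(n\bmod 3)$, the two parts can be written together:
\begin{equation}\label{q}
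v_{n,d}=\frac2q,\quad r_{n,d}=n+q+1,\quad\text{where }
q:=\begin{cases}1&\text{if } d=n,\\ \roundup{2n/3}&\text{if } d=n-1.\end{cases}
\end{equation}

The proof in \cite{CEW} descends through a chain of subvarieties to a curve and obtains a family of inequalities for the degree $\xi$ of $K_X$ on that curve. We keep the idea of estimating $\xi$ by a vanishing theorem, and simplify each of the three stages of the argument.
\begin{itemize}
\item[$\circ$] {\it Extension.} We map $X$ to $\bP^{n-1}$ and lift sections from a whole fiber, connected or not, by a Koszul complex. This removes the chain of subvarieties, the Stein factorization, the inductive birationality principle and the separate treatment of irrational pencils.
\item[$\circ$] {\it Estimation.} In \cite[\S4.1]{CEW} the sharp bound for $\xi$ is reached through four infinite sequences of improvements, divided among the residues of $n$ modulo $3$. We use just one member of the family of inequalities, chosen by inverting the numerator of $\xi$ modulo its denominator. The residue of $n$ plays no role.
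\item[$\circ$] {\it Sharpness.} One double cover replaces four families of weighted hypersurfaces. Its branch divisor has normal crossings, so no criterion for quasi-smoothness or for canonical quotient singularities has to be checked.
\end{itemize}

\begin{rem}
The ingredients have the following sources.
\begin{itemize}
\item[$\circ$] Inequality \eqref{key} is a case of \cite[Theorem 2.1]{CEW}, which develops M. Chen's method for threefolds. We prove it afresh. The divisor $D$ used in our proof occurs in the discussion of irrational pencils in \cite[\S4.2]{CEW}. Lifting sections by a Koszul complex is a standard device; see \cite[Appendix B]{Laz}.
\item[$\circ$] Zhu \cite{Zhu} extended the chain argument to polarized $\epsilon$-lc varieties. In the situation of Theorem \ref{main}(2), his result gives the weaker bounds $1/n$ and $3n+1$. In \cite[\S4.2]{Zhu} he controls a round-up by taking a multiple congruent to $1$ modulo a common denominator. This is the closest precedent that we know for the choice made in Proposition \ref{degree}.
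\item[$\circ$] The examples follow a classical construction; see Remark \ref{history}.
\end{itemize}
\end{rem}

Besides resolution of singularities, Bertini's theorem and the basic properties of nef and big divisors, we use three standard results:
\begin{itemize}
\item[(A)] (Kawamata--Viehweg \cite{Kaw,Vie}) If $N$ is a nef and big $\bQ$-divisor on a smooth projective variety $Y$, and its fractional part has simple normal crossing support, then $H^i(Y,K_Y+\roundup{N})=0$ for $i>0$.
\item[(B)] (\cite[IV.3.2]{Har}) On a smooth connected projective curve of genus $g$, a line bundle is globally generated if its degree is at least $2g$, and very ample if its degree is at least $2g+1$.
\item[(C)] (\cite[Corollary 1.1.1]{BCHM}) A smooth projective variety of general type has a minimal model.
\end{itemize}
The last one serves only to make the examples minimal.

Our conventions are as follows:
\begin{itemize}
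\item[$\circ$] Inequalities between $\bQ$-divisors are meant coefficient by coefficient.
\item[$\circ$] For a $\bQ$-divisor $D$ on a normal variety $Z$, the space $H^0(Z,D)$ consists of $0$ and the rational functions $u$ with $\dv(u)+D\geq0$.
\end{itemize}

\section{The key theorem on canonical fibers}

\subsection{Set up}\label{set}\

Let $X$ be a minimal projective $n$-fold of general type, $n\geq 2$, with canonical dimension $d\geq n-1$. Fix an effective canonical divisor $K_X$ and algebraically independent functions $u_1,\dots,u_d\in H^0(X,K_X)$. Choose a projective resolution $\pi\colon Y\to X$ such that $L:=\pi^*K_X$ has simple normal crossing support and
$$f:=[1:u_1:\cdots:u_{n-1}]\colon Y\longrightarrow\bP^{n-1}$$
is a morphism. It is surjective. Let $M$ be the pullback of the hyperplane $(x_0=0)$, and let $K_Y$ be the canonical divisor with $\pi_*K_Y=K_X$.

As $X$ is terminal, $L\leq K_Y$. Pushing forward and pulling back give $H^0(Y,mK_Y)\subseteq H^0(X,mK_X)\subseteq H^0(Y,mL)$, and therefore
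\begin{equation}\label{sections}
H^0(Y,mK_Y)=H^0(X,mK_X)=H^0(Y,mL)\qquad(m\geq1).
\end{equation}
Since $M$ is the smallest effective divisor bounding the poles of $u_1,\dots,u_{n-1}$, we have
\begin{equation}\label{order}
0\leq M\leq L\leq K_Y.
\end{equation}

Let $C$ be a general fiber of $f$. It is a smooth curve with trivial normal bundle, and it may be disconnected. Any proper closed subset of $Y$ fixed in advance has dimension at most $n-1$, so it contains no component of $C$. Apply this to $\Supp K_Y$, and to the support of the effective part in a decomposition of $L$, up to $\bQ$-linear equivalence, as ample plus effective. For every component $\Gamma$ of $C$ we get
$$0<L\cdot\Gamma\leq K_Y\cdot\Gamma=2g(\Gamma)-2,$$
so $g(\Gamma)\geq2$. Finally, $L$ and $M$ are nef and $L-M$ is effective, so
\begin{equation}\label{vol}
\Vol(X)=L^n\geq L\cdot M^{n-1}=L\cdot C\geq L\cdot\Gamma.
\end{equation}

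\subsection{Lifting sections from a fiber}

\begin{thm}\label{kt}
In the setting of Subsection \ref{set}, let $t$ be a positive integer.
\begin{itemize}
\item[(1)] Let $\Gamma$ be a component of $C$ and put $\xi:=L\cdot\Gamma$. If $t\xi>1$, then
\begin{equation}\label{key}
(n+t)\xi\geq 2+\roundup{t\xi}.
\end{equation}
\item[(2)] If $t(L\cdot\Gamma)>2$ for every component $\Gamma$ of a general fiber, then $\varphi_{n+t,X}$ is birational onto its image.
\end{itemize}
\end{thm}

\begin{proof}
Put
$$D:=K_Y+\roundup{tL}+(n-1)M.$$
By \eqref{order}, $M\leq D\leq(n+t)K_Y$. The divisor $\roundup{tL}-tL$ is effective and supported in $\Supp K_Y$, so every component $\Gamma$ of $C$ satisfies
\begin{equation}\label{degD}
D\cdot\Gamma\geq 2g(\Gamma)-2+\roundup{t(L\cdot\Gamma)}.
\end{equation}

The fiber $C$ has codimension $n-1$ and is cut out by $n-1$ sections of $\cO_Y(M)$. Hence the Koszul complex
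$$0\to F_{n-1}\to\cdots\to F_1\to\mathcal I_C(D)\to0,\qquad F_j:=\cO_Y(D-jM)^{\oplus\binom{n-1}{j}},$$
is exact. Since $D-jM=K_Y+\roundup{tL+(n-1-j)M}$, none of the $F_j$ has higher cohomology, by (A). Splitting the complex into short exact sequences, we find $H^1(Y,\mathcal I_C(D))=0$. Thus
\begin{equation}\label{onto}
H^0(Y,D)\longrightarrow H^0(C,\cO_C(D))=\bigoplus_\Gamma H^0(\Gamma,\cO_\Gamma(D))\quad\text{is surjective.}
\end{equation}

(1) By \eqref{degD} and (B), $\cO_\Gamma(D)$ is globally generated. Given $p\in\Gamma$, \eqref{onto} then provides a section $u\in H^0(Y,D)$ which generates $\cO_Y(D)$ at $p$. This means that $D=-\dv(u)$ near $p$. On the other hand, $u\in H^0(Y,(n+t)K_Y)$, so $-\dv(u)\leq(n+t)L$ by \eqref{sections}. Therefore $(n+t)L-D$ is effective in a neighborhood of $\Gamma$. Its support lies in $\Supp K_Y$, which does not contain $\Gamma$. It follows that $(n+t)\xi\geq D\cdot\Gamma$. Now use \eqref{degD} and $g(\Gamma)\geq2$.

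(2) By \eqref{degD} and (B), $\cO_\Gamma(D)$ is very ample for every $\Gamma$. By \eqref{onto}, $|D|$ separates any two points of a general fiber, whether or not they lie on the same component. Since $D\geq M$, the space $H^0(Y,D)$ contains $1,u_1,\dots,u_{n-1}$, so $|D|$ also separates points of $Y\setminus\Supp D$ lying in different fibers. The map given by $|D|$ is thus injective on a dense open set, hence birational onto its image. The same holds for $\varphi_{n+t,X}$, because $H^0(Y,D)\subseteq H^0(X,(n+t)K_X)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $n\geq2$ and $d\in\{n-1,n\}$, and define $q$ by \eqref{q}. In the first two subsections we keep the notation of Subsection \ref{set}.

\subsection{The volume bound}

\begin{prop}\label{degree}
For every component $\Gamma$ of a general fiber of $f$, the degree $\xi=L\cdot\Gamma$ is at least $2/q$.
\end{prop}

\begin{proof}
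Suppose that $d=n$. The map $(u_1,\dots,u_n)$ is generically finite, so $u_n$ restricts to a nonconstant rational function on $\Gamma$. Its polar divisor is at most $L|_\Gamma$, and has degree at least $2$ because $\Gamma$ is not rational. Hence $\xi\geq2$.

Suppose that $d=n-1$. Write $\xi=b/a$ with $a,b$ coprime positive integers, and choose an integer $t>a$ with
$$tb\equiv1\pmod a.$$
Then $t\xi>1$ and $\roundup{t\xi}=t\xi+1-\frac1a$; this holds for $a=1$ as well. Inequality \eqref{key} becomes $n\xi\geq3-\frac1a$, that is, $nb\geq3a-1$. Since $q\geq 2n/3$, we get
$$qb\geq\tfrac23\,nb\geq2a-\tfrac23.$$
As $qb$ is an integer, $qb\geq2a$. This says that $\xi\geq2/q$.
\end{proof}

By \eqref{vol}, $\Vol(X)\geq2/q$. Hence $v_{n,d}\geq2/q$.

\subsection{The bound on the stability index}\

If $t\geq q+1$, then $t(L\cdot\Gamma)>2$ for every $\Gamma$, by Proposition \ref{degree}. So Theorem \ref{kt}(2) shows that $\varphi_{m,X}$ is birational onto its image for all $m\geq n+q+1$. Hence $r_{n,d}\leq n+q+1$.

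\subsection{Examples}\

One variety attains both bounds.

\begin{exmp}\label{ex}
Put $r:=n+q+1$ and $e:=2n+2-3q$. For both values of $q$ we have $e\geq0$, and $5q+e=2r$.

Let $P:=\operatorname{Proj}\operatorname{Sym}(\cO\oplus\cO(-q))$, a $\bP^1$-bundle over $\bP^{n-1}$. Let $H$ be the pullback of a hyperplane, and let $\Sigma\in|\cO_P(1)|$ be the section with normal bundle $\cO(-q)$. The systems $|H|$ and $|\Sigma+qH|$ are base point free, and $K_P\sim-2\Sigma-(n+q)H$. Grade the ring $S:=\Bbbk[x_0,\dots,x_{n-1},y]$ by $\deg x_i=1$ and $\deg y=q$. Pushing forward to $\bP^{n-1}$ gives, for integers $\alpha\geq\beta$,
\begin{equation}\label{S}
H^0(P,\alpha\Sigma+\beta H)\cong\bigoplus_{0\leq j\leq\alpha}H^0(\bP^{n-1},\cO(\beta-jq))\,y^j=S_\beta.
\end{equation}

Take a general member $B$ of the base point free system $|5(\Sigma+qH)+eH|$. By Bertini's theorem, $B$ is smooth and transversal to $\Sigma$. Since
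$$\Sigma+B\sim2(3\Sigma+rH),$$
there is a double cover $\tau\colon W\to P$ branched along $\Sigma+B$, with
$$\tau_*\cO_W=\cO_P\oplus\cO_P(-3\Sigma-rH).$$
The variety $W$ is smooth except over $\Sigma\cap B$, where it is \'etale locally the product of an $A_1$ surface singularity and a smooth variety. So $W$ is Gorenstein with canonical singularities, and
$$K_W\sim\tau^*(K_P+3\Sigma+rH)\sim\tau^*(\Sigma+H).$$
As $r\geq3$, the projection formula and \eqref{S} give, for all $m\geq1$,
\begin{equation}\label{ring}
\begin{split}
H^0(W,mK_W)&\cong H^0(P,m\Sigma+mH)\oplus H^0(P,(m-3)\Sigma+(m-r)H)\\
&\cong S_m\oplus S_{m-r}.
\end{split}
\end{equation}
We read off the three invariants from this formula.
\begin{itemize}
\item[$\circ$] Since $\dim S_m=\frac{m^n}{q\cdot n!}+O(m^{n-1})$, the variety $W$ is of general type and has volume $2/q$.
\item[$\circ$] For $m<r$ the second summand is zero. Then $\varphi_{m,W}$ factors through $\tau$ and is not birational.
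\item[$\circ$] The canonical map is given by $S_1$. This space has basis $x_0,\dots,x_{n-1},y$ if $q=1$, and basis $x_0,\dots,x_{n-1}$ if $q=\roundup{2n/3}\geq2$. So the canonical dimension is $d$.
\end{itemize}
By (C), a resolution of $W$ has a minimal model $X$. Both $W$ and $X$ have canonical singularities, so they have the same pluricanonical forms. Thus $X$ has canonical dimension $d$, with $\Vol(X)=2/q$ and $r_s(X)\geq n+q+1$.
\end{exmp}

Example \ref{ex} gives $v_{n,d}\leq2/q$ and $r_{n,d}\geq n+q+1$. This establishes \eqref{q} and completes the proof of Theorem \ref{main}.\qed

\begin{rem}\label{history}
Double covers of $\bP^1$-bundles branched along a section and a $5$-section go back to Horikawa \cite{Hor} for surfaces and to Kobayashi \cite{Kob} for threefolds; see Chen--Lai \cite{CL} for higher dimensions. By \eqref{ring}, the canonical model of $W$ is a hypersurface of degree $2r$ in $\bP(1^{(n)},q,r)$. For $d=n$ these are the weights and degree of \cite[Example 3.1]{CEW}. For $d=n-1$ and $3\nmid n$ they are those of \cite[Example 6.6]{CJL} and \cite[Examples 4.3 and 4.4]{CEW}. For $(n,d)=(3,2)$ one obtains the hypersurfaces of degree $12$ in $\bP(1,1,1,2,6)$ studied in \cite{CHJ}. None of these identifications is used in the proof.
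\end{rem}

\end{document}
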